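\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Lat}{\ve\mathbb Z^d}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\title[The discrete Eyring--Kramers formula]{A short proof of the Eyring--Kramers formula for discrete metastable diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
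Let $H_\ve$ be the discrete Witten Laplacian on $\Lat$ associated with a Morse function $f$. Di Ges\`u showed that $H_\ve$ has one exponentially small eigenvalue for each local minimum of $f$, followed by a gap of order $\ve$. For two minima he obtained the Eyring--Kramers formula with relative error $O(\sqrt\ve)$. We give an elementary proof of both results under the same hypotheses. The gap comes from comparing a function with its translates at scale $\sqrt\ve$. The Eyring--Kramers formula comes from one globally defined quasimode and a Riemann sum. No harmonic approximation, localization formula, Fourier analysis or potential theory is used.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Our subject is the bottom of the spectrum, for small $\ve>0$, of the operator
\[
H_\ve=-\ve^2\Delta_\ve+V_\ve,\qquad V_\ve=e^{\frac f{2\ve}}\,\ve^2\Delta_\ve e^{-\frac f{2\ve}},
\]
on $\ell^2(\Lat)$. Here $\Delta_\ve$ is the nearest-neighbor Laplacian and $f$ is an energy landscape on $\R^d$. This is the lattice counterpart of the Witten Laplacian, whose small eigenvalues were computed in~\cite{HKN}. Di Ges\`u~\cite{DG} proved two theorems about $H_\ve$. The first counts the exponentially small eigenvalues and separates them from the rest of the spectrum. The second gives, when $f$ has two local minima, the formula
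\[
\lambda(\ve)=\ve Ae^{-E/\ve}\big(1+O(\sqrt\ve)\big)
\]
for the first nonzero eigenvalue. We reprove both. For wells of unequal depth the constants printed in~\cite{DG} need a correction, explained in Remark~\ref{rem:correction}.

\medskip\noindent{\bf Brief description of the proof.}
In~\cite{DG} the counting theorem is reduced to harmonic oscillators, following~\cite{KR}. This takes a second order expansion of $V_\ve$ and two IMS localizations, one in space and one in frequency. The formula for $\lambda(\ve)$ is then obtained from a quasimode glued together with cutoffs, and the resulting sums are evaluated by Poisson summation. We keep the overall plan, a gap estimate followed by one quasimode, and replace these three steps.

\begin{itemize}
\item[1)] A first order bound on $V_\ve$ shows that functions of low energy live within $O(\sqrt\ve)$ of the critical points. There we only use that $u=e^{f/(2\ve)}\psi$ changes little under translations of length $O(\sqrt\ve)$. At a minimum, averaging over translations shows that $u$ is nearly constant. At any other critical point, a single translation downhill shows that $\psi$ has little mass.
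\item[2)] The quasimode is $\Phi(\ell/\sqrt\ve)\,e^{-f/(2\ve)}$ on the whole lattice, where $\Phi$ is the Gaussian distribution function and $\ell$ is one smooth function independent of $\ve$. Its energy and its residual are then exactly Laplace sums with phase $f+\ell^2$. There are no cutoff errors, and wells of equal and unequal depth are treated together.
\item[3)] After rescaling, a Laplace sum is a Riemann sum of mesh $\sqrt\ve$. Replacing it by the integral costs $O(\sqrt\ve)$, which is the precision required.
\end{itemize}
Beyond calculus, we use only the spectral theorem, the min-max principle, Weyl's theorem on the essential spectrum and the Morse lemma.

\medskip\noindent{\bf Connection to metastable diffusions and to earlier work.}
The operator $H_\ve$ is conjugate to a multiple of the generator of a reversible random walk in the potential $f$. For such walks Eyring--Kramers formulas were first proved by potential theory~\cite{BEGK1,BEGK2,BdH}, see also~\cite{LMT}. The error term in~\cite{BdH} carries an additional logarithmic factor.

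Several of our ingredients are borrowed. Combining a bound away from a small set with a Poincar\'e inequality on that set is the scheme of the Lyapunov method~\cite{BBCG}. Menz and Schlichting~\cite{MS} applied it at low temperature, with a Lyapunov function built to handle the saddle points. Lemma~\ref{lem:translation} is a standard path estimate in the spirit of~\cite{DS}. The error function profile across a saddle is classical, and quasimodes built from it appear in~\cite{DGLP,LPM,BLPM,DG}. The cancellation in~\eqref{eq:cancel} is the one exploited in~\cite{DG}. The passage from quasimode to eigenvalue is a form of the Kato--Temple inequality~\cite{Temple,Kato}. Brooks and Di Ges\`u~\cite{BDG} use such an inequality for diffusions in infinite dimensions. They also exclude small eigenvalues at saddles by means of one unstable direction, within a localization argument. The two steps we have not seen elsewhere are the downhill translation in Proposition~\ref{prop:gap} and the global choice of $\ell$ in Lemma~\ref{lem:ell}.

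\medskip\noindent{\bf Plan of the paper.}
Section~\ref{sec:setting} contains the statements and Section~\ref{sec:tools} two lattice estimates. The two theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Precise setting and main results}\label{sec:setting}

\noindent
Let $\mc N=\{\pm e_1,\dots,\pm e_d\}$, where $(e_k)$ is the standard basis of $\R^d$, and write
\[
D_vg(x)=\ve^{-1}\big[g(x+\ve v)-g(x)\big],\qquad \Delta_\ve g=\ve^{-1}\sum_{v\in\mc N}D_vg .
\]
Sums over $x$ run over $\Lat$ and sums over $v$ run over $\mc N$. The scalar product on $\ell^2(\Lat)$ is $\lp\psi,\psi'\rp=\sum_x\psi(x)\psi'(x)$. We omit the factor $\ve^d$ of~\cite{DG}, which does not affect the spectrum. Positive constants $c,C$ do not depend on $\ve$ and may change from line to line.

\subsection{Definition and basic properties of $H_\ve$}
Given $f:\R^d\to\R$, set
\[
\rho=e^{-f/\ve},\qquad V_\ve=\sum_v\big(e^{-D_vf/2}-1\big),\qquad H_\ve=-\ve^2\Delta_\ve+V_\ve .
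\]
Since $-\Delta_\ve$ is bounded and nonnegative, $H_\ve$ is selfadjoint on $\dom(V_\ve)=\{\psi\in\ell^2:V_\ve\psi\in\ell^2\}$ and $H_\ve\geq V_\ve$ as quadratic forms. For $\psi=u\sqrt\rho\in\dom(V_\ve)$ the definition reads
\begin{equation}\label{eq:H}
H_\ve\psi(x)=-\sum_v\sqrt{\rho(x+\ve v)}\,\big[u(x+\ve v)-u(x)\big].
\end{equation}
Multiplying by $\psi(x)$, summing and symmetrizing gives
\begin{equation}\label{eq:form}
\lp H_\ve\psi,\psi\rp=\mc E(u):=\frac12\sum_{x,v}\sqrt{\rho(x)\rho(x+\ve v)}\,\big[u(x+\ve v)-u(x)\big]^2 .
\end{equation}
All the sums involved converge absolutely. In particular $H_\ve\geq0$.

\subsection{Assumptions and main results}
The hypotheses are those of~\cite{DG}.
\begin{itemize}
\item[(H1)] $f\in C^3(\R^d)$ has only nondegenerate critical points, $\hess f$ is bounded, and $\liminf_{|x|\to\infty}|\nabla f(x)|>0$.
\item[(H2)] (H1) holds, $\liminf_{|x|\to\infty}f(x)/|x|>0$, and $f$ has exactly two local minima $m_0,m_1$. We label them so that $f(m_0)\leq f(m_1)$.
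\end{itemize}
Under (H1) the set $\mc C$ of critical points is finite. Eigenvalues are listed in increasing order and counted with multiplicity.

\begin{theorem}\label{thm:count}
Assume {\rm(H1)} and let $N_0\geq0$ be the number of local minima of $f$. There are $\ve_0\in(0,1)$ and $c_0>0$ such that for all $\ve\in(0,\ve_0]$:
\begin{itemize}
\item[(i)] $\spec_{\rm ess}(H_\ve)\subset[c_0,\infty)$;
\item[(ii)] $H_\ve$ has at most $N_0$ eigenvalues in $[0,c_0\ve]$;
\item[(iii)] $H_\ve$ has at least $N_0$ eigenvalues in $[0,e^{-c_0/\ve}]$.
\end{itemize}
\end{theorem}

\noindent
Now assume (H2). Then $\sqrt\rho\in\ell^2$, and also $(V_\ve+2d)\sqrt\rho=\sum_v\sqrt{\rho(\cdot+\ve v)}\in\ell^2$. Hence $u\sqrt\rho\in\dom(V_\ve)$ for every bounded $u$. By~\eqref{eq:H} and~\eqref{eq:form} the kernel of $H_\ve$ is spanned by $\sqrt\rho$. The second eigenvalue, which we call $\lambda(\ve)$, is therefore positive.

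Each connected component of $\{f<h\}$ is bounded and contains a local minimum, so there are at most two. There are two for $h$ slightly above $f(m_1)$. The levels $h$ for which $m_0$ and $m_1$ are joined by a path in $\{f<h\}$ form an open half-line. So there is a largest level $h^*>f(m_1)$ with two components. Let $W_0\ni m_0$ and $W_1\ni m_1$ be the components of $\{f<h^*\}$, and put
\[
S=\overline{W_0}\cap\overline{W_1}.
\]
Lemma~\ref{lem:ell} shows that $S$ is a nonempty finite set of critical points of index one. Let $\mu(s)$ be the negative eigenvalue of $\hess f(s)$ for $s\in S$, and define
\[
\kappa=\sum_{s\in S}\frac{|\mu(s)|}{2\pi\,|\det\hess f(s)|^{1/2}},\qquad \omega_i=\big(\det\hess f(m_i)\big)^{1/2},
\]
\[
E=h^*-f(m_1),\qquad
A=\begin{cases}\kappa\,\omega_1&\text{if }f(m_0)<f(m_1),\\ \kappa\,(\omega_0+\omega_1)&\text{if }f(m_0)=f(m_1).\end{cases}
\]

\begin{theorem}\label{thm:EK}
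Assume {\rm(H2)} and let $\ve_0$ be as in Theorem~\ref{thm:count}. There is $C>0$ such that for all $\ve\in(0,\ve_0)$
\[
\lambda(\ve)=\ve Ae^{-E/\ve}\big(1+\mc R(\ve)\big),\qquad|\mc R(\ve)|\leq C\sqrt\ve .
\]
\end{theorem}

\begin{remark}\label{rem:correction}
These are Theorems 2.2 and 2.3 of~\cite{DG}, with two clarifications. First, for $f(m_0)<f(m_1)$ the arXiv version of~\cite{DG} has the deeper minimum $m_0$ in place of $m_1$ in both $E$ and $A$. This is a slip, since the quasimode used there is concentrated in the shallower well. Formula~\eqref{eq:final} below shows that the printed version cannot hold. Second, the relevant saddles of~\cite{DG} must be read as those that join the two wells, as its construction presupposes. Other saddles at height $h^*$ do not contribute. On both points our statement agrees with the continuous formulas in~\cite{LPM,BDG}.
\end{remark}

\subsection{Results on the diffusion operator $L_\ve$}
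The random walk mentioned in the introduction has generator $L_\ve u=\sum_ve^{-D_vf/2}D_vu$, taken with its maximal domain in $\ell^2(\Lat;\rho)$. Identity~\eqref{eq:H} says that $H_\ve(u\sqrt\rho)=-\ve\sqrt\rho\,L_\ve u$. Thus $-L_\ve$ is unitarily equivalent to $\ve^{-1}H_\ve$, and the two theorems give the following.

\begin{corollary}
Under {\rm(H1)} and for small $\ve$, the essential spectrum of $-L_\ve$ lies in $[c_0/\ve,\infty)$, and $-L_\ve$ has exactly $N_0$ eigenvalues in $[0,c_0]$, all exponentially small. Under {\rm(H2)} its spectral gap is $Ae^{-E/\ve}(1+O(\sqrt\ve))$.
\end{corollary}

\section{Two tools on the lattice}\label{sec:tools}

\noindent
The first tool serves for Theorem~\ref{thm:count}, the second for Theorem~\ref{thm:EK}.

\subsection{Translations near a critical point}

\begin{lemma}\label{lem:translation}
Let $z$ be a critical point of $f\in C^2(\R^d)$ and let $R,T>0$. There is $C>0$ such that for all $\ve\leq1$, all $u:\Lat\to\R$ and all $\xi\in\Lat$ with $|\xi|\leq T\sqrt\ve$,
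\[
\sum_{|x-z|\leq R\sqrt\ve}\big[u(x+\xi)-u(x)\big]^2\rho(x)\leq C\ve^{-1}\mc E(u).
\]
\end{lemma}

\begin{proof}
Take a shortest lattice path $0=\xi_0,\dots,\xi_n=\xi$. Then $n\leq T\sqrt{d/\ve}$ and $|\xi_i|\leq|\xi|$. By Cauchy--Schwarz the left hand side is at most
\[
n\sum_{i=1}^n\ \sum_{|x-z|\leq R\sqrt\ve}\big[u(x+\xi_i)-u(x+\xi_{i-1})\big]^2\rho(x).
\]
All points that occur lie within $(R+T)\sqrt\ve$ of $z$. There $f=f(z)+O(\ve)$, so any two values of $\rho$ have bounded ratio. For fixed $i$, different $x$ give different edges. Each inner sum is therefore at most $C\mc E(u)$, and the total is at most $Cn^2\mc E(u)$.
\end{proof}

\subsection{Laplace sums}

\begin{lemma}\label{lem:laplace}
Let $F\subset\R^d$ and let $\vp\in C^3(\R^d)$ satisfy $\liminf_{|x|\to\infty}\vp(x)/|x|>0$. Suppose that the minimum $\vp_*$ of $\vp$ on $\overline F$ is attained precisely on a finite set $M$ of interior points of $F$, at which $\hess\vp>0$. Let $a_\ve:F\to\R$ satisfy $\sup|a_\ve|=O(\ve^{-1})$. Suppose that for some $r>0$ and some numbers $a(z)$, $z\in M$,
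\[
a_\ve(z+\sqrt\ve w)=a(z)+O\big(\sqrt\ve(1+|w|)^4\big)\qquad\text{whenever }\sqrt\ve|w|\leq r .
\]
Then, as $\ve\to0$,
\[
\sum_{x\in F}a_\ve(x)e^{-\vp(x)/\ve}=\Big(\frac{2\pi}\ve\Big)^{d/2}e^{-\vp_*/\ve}\bigg(\sum_{z\in M}\frac{a(z)}{(\det\hess\vp(z))^{1/2}}+O(\sqrt\ve)\bigg).
\]
\end{lemma}

\begin{proof}
We may assume that $\vp_*=0$ and that $r$ is small. On the part of $F$ outside the balls $|x-z|\leq r$ we have $\vp(x)\geq c(1+|x|)$, so this part contributes $O(\ve^{-1}e^{-c/\ve})$.

In the ball around $z$ write $x=z+\sqrt\ve w$ and $q(w)=\frac12\hess\vp(z)w\cdot w$. Both $\vp(x)/\ve$ and $q(w)$ are at least $c|w|^2$, and they differ by $O(\sqrt\ve|w|^3)$. For $w'$ in the cube $w+[0,\sqrt\ve)^d$ we also have $q(w')-q(w)=O(\sqrt\ve(1+|w|))$. Using $|e^{-s}-e^{-t}|\leq|s-t|e^{-\min(s,t)}$ and absorbing powers of $|w|$ into the exponential, we get
\[
a_\ve(x)e^{-\vp(x)/\ve}=a(z)e^{-q(w')}+O\big(\sqrt\ve\,e^{-c|w'|^2}\big).
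\]
Integrate over $w'$ in the cube and sum over the lattice points $x$ of the ball. The cubes are disjoint, have volume $\ve^{d/2}$, and cover $\{|w'|\leq r/(2\sqrt\ve)\}$. Hence $\ve^{d/2}$ times the sum over the ball equals $a(z)\int_{\R^d}e^{-q}+O(\sqrt\ve)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:proof1}

\noindent
In this section (H1) holds and $\ve$ is small. The only information on $V_\ve$ that we need is the next bound, whose proof closes the section. If $\mc C$ is empty, the distance to $\mc C$ is read as $+\infty$.

\begin{lemma}\label{lem:V}
There are $c_1,C_1>0$ such that, on all of $\R^d$,
\[
V_\ve(x)\geq c_1\min\{1,\dist(x,\mc C)^2\}-C_1\ve .
\]
\end{lemma}

\noindent
Fix $R>0$ with $c_1R^2\geq C_1+1$, and for $z\in\mc C$ let $B_z=\{x\in\Lat:|x-z|\leq R\sqrt\ve\}$.

\begin{proposition}\label{prop:gap}
There is $c>0$ with the following property for small $\ve$. If $\psi=u\sqrt\rho\in\dom(V_\ve)$ and $\sum_{x\in B_m}u(x)=0$ for every local minimum $m$, then
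\[
\lp H_\ve\psi,\psi\rp\geq c\,\ve\|\psi\|^2 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:V}, $V_\ve\geq\ve$ outside the sets $B_z$ and $V_\ve\geq-C_1\ve$ on them. Since $H_\ve\geq V_\ve$,
\begin{equation}\label{eq:reduce}
\|\psi\|^2\leq\ve^{-1}\mc E(u)+(C_1+1)\sum_{z\in\mc C}\sum_{x\in B_z}\psi(x)^2 .
\end{equation}
We bound the inner sum for each $z$.

\smallskip\noindent{\it 1) $z$ is a local minimum.}
As $u$ has mean zero on $B_z$, Jensen's inequality gives, for $x\in B_z$,
\[
u(x)^2\leq\frac1{|B_z|}\sum_{x'\in B_z}\big[u(x')-u(x)\big]^2\leq\frac1{|B_z|}\sum_{\xi\in\Lat,\ |\xi|\leq2R\sqrt\ve}\big[u(x+\xi)-u(x)\big]^2 .
\]
The last sum has $O(|B_z|)$ terms. Multiplying by $\rho(x)$ and applying Lemma~\ref{lem:translation} to each $\xi$, we obtain
\begin{equation}\label{eq:min}
\sum_{x\in B_z}\psi(x)^2\leq C\ve^{-1}\mc E(u).
\end{equation}

\smallskip\noindent{\it 2) $z$ is not a local minimum.}
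Then $\hess f(z)$ has a unit eigenvector $\tau$ with eigenvalue $\mu<0$. Given $\eta>0$, fix $T>0$ so large that $\mu T(T/2-R)<\log\eta$. Let $\xi$ be a lattice point nearest to $T\sqrt\ve\,\tau$. Uniformly for $x=z+\sqrt\ve w\in B_z$, Taylor's formula gives
\[
\frac{f(x+\xi)-f(x)}\ve=\mu T\Big(\frac T2+\tau\cdot w\Big)+o(1)\leq\mu T\Big(\frac T2-R\Big)+o(1).
\]
So $\rho(x)\leq\eta\,\rho(x+\xi)$ on $B_z$ for small $\ve$, and therefore
\[
\psi(x)^2\leq2\eta\,\psi(x+\xi)^2+2\big[u(x+\xi)-u(x)\big]^2\rho(x).
\]
Summing over $B_z$ and using Lemma~\ref{lem:translation} once more,
\begin{equation}\label{eq:saddle}
\sum_{x\in B_z}\psi(x)^2\leq2\eta\|\psi\|^2+C_\eta\,\ve^{-1}\mc E(u).
\end{equation}

\smallskip\noindent{\it Final step.}
Choose $\eta$ with $2\eta(C_1+1)|\mc C|\leq\frac12$. Inserting~\eqref{eq:min} and~\eqref{eq:saddle} into~\eqref{eq:reduce} gives $\frac12\|\psi\|^2\leq C\ve^{-1}\mc E(u)$.
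\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
It suffices to prove each item with its own constant and take $c_0$ smaller than all three.

(i) By Lemma~\ref{lem:V}, $V_\ve\geq c_1/2$ outside a finite subset of $\Lat$. Adding to $H_\ve$ a large multiple of the indicator of this set gives an operator bounded below by $c_1/2$. This perturbation has finite rank, so by Weyl's theorem it leaves the essential spectrum unchanged.

(ii) Let $c$ be as in Proposition~\ref{prop:gap}. If the spectral subspace of $H_\ve$ for $[0,c\ve)$ had dimension greater than $N_0$, it would contain a nonzero vector satisfying the $N_0$ linear conditions of that proposition. This is a contradiction.

(iii) Choose $r,\eta>0$ such that the closed balls of radius $r$ around the local minima $m$ are disjoint and $f>f(m)+2\eta$ on the sphere $|x-m|=r$. Let $u_m$ be the indicator of the ball around $m$ and let $\psi_m=u_m\sqrt\rho$. Only the $O(\ve^{-d})$ edges leaving the ball contribute to $\mc E(u_m)$, and $f\geq f(m)+2\eta$ at both ends of each. The ball also contains a lattice point where $f\leq f(m)+\eta$. Hence
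\[
\lp H_\ve\psi_m,\psi_m\rp\leq C\ve^{-d}e^{-\eta/\ve}\|\psi_m\|^2 .
\]
The supports of the $\psi_m$ are disjoint and not adjacent, so the same bound holds on their $N_0$-dimensional span. The claim follows from (i) and the min-max principle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:V}]
Since $\hess f$ is bounded, $D_vf=\nabla f\cdot v+O(\ve)$ uniformly on $\R^d$. Pairing $v$ with $-v$, we find
\[
V_\ve+2d\geq e^{-C\ve}\sum_{k=1}^d2\cosh\frac{\partial_kf}2\geq e^{-C\ve}\Big(2d+\frac{|\nabla f|^2}4\Big).
\]
Moreover $|\nabla f|\geq c\min\{1,\dist(\cdot,\mc C)\}$. This holds near $\mc C$ by nondegeneracy, near infinity by (H1), and elsewhere by compactness.
\end{proof}

\noindent
Only two continuous derivatives of $f$ were used in this section.

\section{Proof of Theorem~\ref{thm:EK}}\label{sec:proof2}

\subsection{General strategy}
From now on (H2) holds. Write $\psi^\perp$ for the projection of $\psi$ onto the orthogonal complement of $\sqrt\rho$. The following Kato--Temple bound reduces the theorem to three estimates on a single function.

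\begin{proposition}\label{prop:temple}
For small $\ve$ and every $\psi\in\dom(V_\ve)$,
\[
\lp H_\ve\psi,\psi\rp-\frac{\|H_\ve\psi\|^2}{c_0\ve}\ \leq\ \lambda(\ve)\|\psi^\perp\|^2\ \leq\ \lp H_\ve\psi,\psi\rp .
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:count}, $\lambda(\ve)\leq c_0\ve$ and the spectrum of $H_\ve$ on the complement of $\sqrt\rho$ lies in $\{\lambda(\ve)\}\cup[c_0\ve,\infty)$. Every $t$ in this set satisfies $t-t^2/(c_0\ve)\leq\lambda(\ve)\leq t$. Integrate against the spectral measure of $\psi^\perp$ and use $H_\ve\sqrt\rho=0$.
\end{proof}

\subsection{Definition of the quasimode}
The geometry of the landscape enters only through the next lemma.

\begin{lemma}\label{lem:ell}
The set $S$ is nonempty and finite, and consists of critical points of index one. There is $\ell\in C_c^\infty(\R^d)$ such that:
\begin{itemize}
\item[(a)] near each $s\in S$ we have $\ell(x)=p_s\cdot(x-s)$, where $\hess f(s)p_s=\mu(s)p_s$ and $|p_s|^2=|\mu(s)|$;
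\item[(b)] $\ell<0$ on $W_0$ and $\ell>0$ on $W_1$;
\item[(c)] $\vp:=f+\ell^2$ equals $h^*$ on $S$ and exceeds $h^*$ everywhere else. For $s\in S$, $\hess\vp(s)$ is positive definite with determinant $|\det\hess f(s)|$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it 1) The set $S$.}
A point of $\{f\leq h^*\}$ outside the closure of $\{f<h^*\}$ would be a third local minimum. Hence $\{f\leq h^*\}=\overline{W_0}\cup\overline{W_1}$. If these two compact sets were disjoint, $\{f<h\}$ would still be disconnected for some $h>h^*$. So $S\neq\emptyset$.

Let $s\in S$. Then $f(s)=h^*$, and $U\cap\{f<h^*\}$ is disconnected for every neighborhood $U$ of $s$. By the implicit function theorem and the Morse lemma, this forces $s$ to be a critical point of index one. In particular $S$ is finite. The Morse lemma also gives arbitrarily small open neighborhoods $U_s$ for which $U_s\cap\{f<h^*\}$ has exactly two components. These must be $U_s\cap W_0$ and $U_s\cap W_1$.

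\smallskip\noindent{\it 2) Local construction.}
Take $p_s$ as in (a) and put $\ell_s(x)=p_s\cdot(x-s)$. The Hessian of $f+\ell_s^2$ at $s$ is $\hess f(s)$ with the eigenvalue $\mu(s)$ replaced by $|\mu(s)|$. We can therefore choose the $U_s$ disjoint and so small that $f+\ell_s^2>h^*$ on $U_s\setminus\{s\}$. Then $\ell_s$ has no zero, and so has constant sign, on each of $U_s\cap W_0$ and $U_s\cap W_1$. The two signs differ, because $f(s\pm tp_s)<h^*$ for small $t>0$. After replacing $p_s$ by $-p_s$ if necessary, the function $g=\ell_s$ satisfies, at all points of $U_s$, the conditions
\begin{equation}\label{eq:convex}
g<-\sqrt{h^*-f}\ \text{ on }\overline{W_0}\setminus S,\qquad g>\sqrt{h^*-f}\ \text{ on }\overline{W_1}\setminus S .
\end{equation}

\smallskip\noindent{\it 3) Global construction.}
The conditions~\eqref{eq:convex} are preserved by convex combinations, so a partition of unity applies. Take $\chi_s\in C_c^\infty(U_s;[0,1])$ equal to $1$ on an open neighborhood $U_s'$ of $s$. The compact sets $\overline{W_0}\setminus\bigcup U_s'$ and $\overline{W_1}\setminus\bigcup U_s'$ are disjoint. Let $\sigma\in C_c^\infty(\R^d)$ equal $-\beta$ on the first and $\beta$ on the second, with $\beta>\sqrt{h^*-\min f}$. Then
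\[
\ell=\sum_{s\in S}\chi_s\ell_s+\Big(1-\sum_{s\in S}\chi_s\Big)\sigma
\]
satisfies (a) and~\eqref{eq:convex}. This gives (b), and also (c), since $f>h^*$ outside $\overline{W_0}\cup\overline{W_1}$.
\end{proof}

\noindent
The quasimode is
\[
\psi=u\sqrt\rho,\qquad u(x)=\frac1{\sqrt{2\pi\ve}}\int_{-\infty}^{\ell(x)}e^{-t^2/(2\ve)}\,dt .
\]
As $0<u<1$, it belongs to $\dom(V_\ve)$.

\subsection{Quasimode estimates}
Put $K=(2\pi/\ve)^{d/2}e^{-h^*/\ve}$.

\begin{proposition}\label{prop:norm}
As $\ve\to0$,
\[
\frac K{\|\psi^\perp\|^2}=\sum_{i=0,1}\omega_i\,e^{-(h^*-f(m_i))/\ve}\,\big(1+O(\sqrt\ve)\big).
\]
\end{proposition}

\begin{proposition}\label{prop:energy}
As $\ve\to0$,
\[
\lp H_\ve\psi,\psi\rp=\ve\kappa K\big(1+O(\sqrt\ve)\big),\qquad\|H_\ve\psi\|^2=O(\ve^{5/2}K).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:EK}]
Propositions~\ref{prop:temple} and~\ref{prop:energy} give $\lambda(\ve)\|\psi^\perp\|^2=\ve\kappa K(1+O(\sqrt\ve))$. By Proposition~\ref{prop:norm},
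\begin{equation}\label{eq:final}
\lambda(\ve)=\ve\kappa\sum_{i=0,1}\omega_i\,e^{-(h^*-f(m_i))/\ve}\,\big(1+O(\sqrt\ve)\big).
\end{equation}
If $f(m_0)<f(m_1)$, the term $i=0$ is exponentially smaller than the other. In both cases the claim follows for $\ve$ below some $\ve_1>0$. On $[\ve_1,\ve_0)$ the error $\mc R$ is bounded, because $0<\lambda(\ve)\leq1$ by Theorem~\ref{thm:count}\,(iii). So the claim holds there too, with a larger $C$.
\end{proof}

\subsection{Proofs of the quasimode estimates}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
Let $F_0=\{\ell\leq0\}$, $F_1=\{\ell>0\}$ and $Z_i=\sum_{x\in F_i}\rho(x)$. By Lemma~\ref{lem:ell}\,(b), $F_i$ contains $W_i$ and its closure misses $W_{1-i}$. So $m_i$ is the only minimizer of $f$ on $\overline{F_i}$, and Lemma~\ref{lem:laplace} yields
\begin{equation}\label{eq:Z}
K/Z_i=\omega_i\,e^{-(h^*-f(m_i))/\ve}\big(1+O(\sqrt\ve)\big).
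\end{equation}
For the step function $\psi_1=\mathbf 1_{F_1}\sqrt\rho$ we have exactly
\[
\|\psi_1^\perp\|^2=Z_1-\frac{Z_1^2}{Z_0+Z_1}=\Big(\frac1{Z_0}+\frac1{Z_1}\Big)^{-1}.
\]
The Gaussian tail bound $|u-\mathbf 1_{F_1}|\leq e^{-\ell^2/(2\ve)}$ and Lemmas~\ref{lem:laplace} and~\ref{lem:ell}\,(c) give
\[
\|\psi^\perp-\psi_1^\perp\|^2\leq\|\psi-\psi_1\|^2\leq\sum_xe^{-\vp(x)/\ve}=O(K).
\]
By~\eqref{eq:Z} this is exponentially small compared with $\|\psi_1^\perp\|^2$. Hence $K/\|\psi^\perp\|^2$ equals $K/Z_0+K/Z_1$ up to an exponentially small relative error.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
{\it 1) Exact formulas.}
Shifting by $\ell(x)$ and rescaling by $\ve$ in the integral that defines $u$, we obtain
\[
\sqrt{\rho(x+\ve v)}\,\big[u(x+\ve v)-u(x)\big]=\sqrt{\frac\ve{2\pi}}\;e^{-\vp(x)/(2\ve)}j_v(x),
\]
where
\[
j_v(x)=e^{-D_vf(x)/2}\int_0^{D_v\ell(x)}e^{-t\ell(x)-\ve t^2/2}\,dt .
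\]
Therefore~\eqref{eq:form} and~\eqref{eq:H} become
\begin{align}
\lp H_\ve\psi,\psi\rp&=\frac\ve{2\pi}\sum_xa_\ve\,e^{-\vp/\ve},&a_\ve&=\frac12\sum_ve^{D_vf/2}j_v^2,\label{eq:a}\\
\|H_\ve\psi\|^2&=\frac{\ve^2}{2\pi}\sum_x\tilde a_\ve\,e^{-\vp/\ve},&\tilde a_\ve&=\frac1\ve\Big(\sum_vj_v\Big)^2.\label{eq:b}
\end{align}
Since $\ell\in C_c^\infty$, the functions $j_v$ vanish outside a fixed compact set and are uniformly bounded. Thus $a_\ve=O(1)$ and $\tilde a_\ve=O(\ve^{-1})$ on $\R^d$.

\smallskip\noindent{\it 2) Expansion at a saddle.}
Fix $s\in S$ and write $Q=\hess f(s)$, $p=p_s$ and $y=x-s$. For $|y|$ and $\ve$ small,
\[
\ell(x)=p\cdot y,\qquad D_v\ell(x)=p\cdot v,\qquad D_vf(x)=Qy\cdot v+O(|y|^2+\ve).
\]
Expanding the two exponentials in $j_v$ to first order gives
\[
j_v=p\cdot v-\tfrac12(p\cdot v)(b\cdot v)+O(|y|^2+\ve),\qquad b:=Qy+(p\cdot y)p .
\]
We have $\sum_vp\cdot v=0$, and $\sum_v(p\cdot v)(p'\cdot v)=2p\cdot p'$ for every vector $p'$. By Lemma~\ref{lem:ell}\,(a), $p\cdot b=(\mu(s)+|p|^2)\,p\cdot y=0$. It follows that
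\begin{equation}\label{eq:cancel}
a_\ve=|\mu(s)|+O(|y|+\ve),\qquad\sum_vj_v=O(|y|^2+\ve).
\end{equation}

\smallskip\noindent{\it Final step.}
With $y=\sqrt\ve w$, the estimates~\eqref{eq:cancel} give
\[
a_\ve=|\mu(s)|+O\big(\sqrt\ve(1+|w|)\big),\qquad\tilde a_\ve=O\big(\ve(1+|w|)^4\big).
\]
By Lemma~\ref{lem:ell}\,(c) we may apply Lemma~\ref{lem:laplace} with $F=\R^d$ and $M=S$. The sum in~\eqref{eq:a} equals $K(2\pi\kappa+O(\sqrt\ve))$, and the sum in~\eqref{eq:b} is $O(K\sqrt\ve)$.
\end{proof}

\end{document}
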